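\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Gs}{\mathsf G}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Db}{\overline\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\title{Time-uniform asymptotic equivalence of\\ density estimation and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

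\begin{document}
\maketitle

\begin{abstract}
Nussbaum's theorem says that a sample from a smooth density and an observation of Gaussian white noise can be converted into each other with vanishing error. The conversion needs the whole sample in advance, so it does not apply to procedures that stop or report as the data arrive. This paper shows that the two \emph{data streams} are equivalent as well. After a burn-in of $m$ observations, a randomized algorithm returns one observation of either model for each observation of the other, with no delay and no additional data. The law of its entire infinite output is close to the target in total variation, uniformly over the densities. For H\"older smoothness $\beta>1/2$ on the unit interval, the smallest possible error has exact order $m^{-(2\beta-1)/(4\beta+2)}$, the same as at the single sample size $m$. For $\beta\le1/2$ it equals one for every $m$. In the plane the threshold is $\beta=1$, and in dimension $d\ge3$ smoothness $\beta>d^2/4$ suffices. Time-uniformity is not automatic: we exhibit a class on which the two models are asymptotically equivalent in Le Cam's sense while their streams remain at maximal distance. The construction replaces quantile couplings by a tree of feedback-controlled queues.
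\end{abstract}

\tableofcontents

\section{Introduction}

Much of nonparametric statistics is worked out first in the Gaussian white noise model and only afterwards for the data one actually has. Le Cam's theory of asymptotic equivalence justifies this habit. To be concrete, let $f$ be an unknown density on $[0,1]^d$, let $X_1,X_2,\dots$ be i.i.d.\ with the corresponding law $\Ps_f$, and let $Y_1,Y_2,\dots$ be i.i.d.\ with the law $\Gs_f$ of
\[
 \mathrm dY(x)=2\sqrt{f(x)}\,\mathrm dx+\mathrm dW(x),\qquad x\in[0,1]^d .
\]
The average of $Y_1,\dots,Y_n$ is sufficient and is the usual white noise model with noise level $n^{-1/2}$. Nussbaum \cite{N96} proved that for $d=1$, and densities that are bounded below and have H\"older smoothness $\beta>1/2$, either sample of size $n$ can be used to simulate the other without knowing $f$.

There is, however, a difference between simulating a sample and simulating a stream. Writing $U$ for external randomness, the two requirements are
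\begin{equation}\label{eq:versus}
\underbrace{\begin{array}{c}
(\widetilde Y_1,\dots,\widetilde Y_n)=T(X_1,\dots,X_n,U)\\[2pt]
\sup_f\TV\big(\Lc(\widetilde Y_1,\dots,\widetilde Y_n),\Gs_f^{n}\big)\to0
\end{array}}_{\text{fixed-$n$ simulation, }n\to\infty}
\quad\text{versus}\quad
\underbrace{\begin{array}{c}
\widetilde Y_k=T_k(X_1,\dots,X_{k\vee m},U)\ \text{for all }k\\[2pt]
\sup_f\TV\big(\Lc(\widetilde Y_1,\widetilde Y_2,\dots),\Gs_f^{\infty}\big)\to0
\end{array}}_{\text{time-uniform simulation, }m\to\infty}.
\end{equation}
Only the right-hand side transfers stopping rules, confidence sequences and other continuously monitored procedures. Applying a fixed-$n$ conversion block by block does not give it, since no output is available until its block is complete, and the errors accumulate as the blocks get shorter. Whether Nussbaum's theorem holds in the stronger sense is the question answered here.

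The fixed-$n$ theory on the interval is well understood. Brown and Low \cite{BL96} treated regression, and Brown and Zhang \cite{BZ98} showed that equivalence fails at $\beta=1/2$. Brown, Carter, Low and Zhang \cite{BCLZ04} gave explicit dyadic quantile couplings. Ray and Schmidt-Hieber \cite{RS18} found the exact order of the Le Cam distance for $1/2<\beta\le1$, together with a lower bound for every $\beta$.

Much less is known for sequential problems. Greenshtein \cite{G96} compared sequential experiments in the case of zero deficiency, and Norberg \cite{No02} studied the comparison of filtered experiments in general. Gaussian limits are available for local parameters of finite-dimensional models: see Le Cam \cite[Chapter 13]{LC86} for stopping problems, Hirano and Porter \cite{HP23} for finitely many batches, and Adusumilli \cite{A25} for bandits. In a parallel literature, invariance principles give time-uniform coverage after a burn-in for particular statistics \cite{RoS70,WS24}. The strong approximations used there, such as that of \cite{KMT75}, depend on the unknown distribution, so they are not simulations in the sense of \eqref{eq:versus}. We know of no earlier result of the right-hand type for a nonparametric model. Our findings are as follows.

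\begin{tcolorbox}
\begin{theorem}[Time-uniform equivalence, informal]
Let $\Db_m$ be the smallest error achievable on the right-hand side of \eqref{eq:versus}, in both directions, over a H\"older ball of $\beta$-smooth densities bounded away from zero. For $d=1$,
\[
 \Db_m\asymp m^{-\frac{2\beta-1}{4\beta+2}}\quad\text{if }\beta>\tfrac12,
 \qquad\text{and}\qquad
 \Db_m=1\ \text{ for all }m\quad\text{if }\beta\le\tfrac12 .
\]
For $d=2$, $\Db_m\to0$ if and only if $\beta>1$. For $d\ge3$, $\Db_m\to0$ if $\beta>d^2/4$, and $\Db_m=1$ if $\beta\le d/2$. Finally, there is a class of densities on $[0,1]$ for which the fixed-$n$ Le Cam distance tends to zero while $\Db_m=1$ for all $m$.
\end{theorem}
\end{tcolorbox}

On the interval, then, validity at all times $k\ge m$ requires no more smoothness than validity at the single time $m$, and costs only a constant factor in the error. The last assertion shows that this is not a formal consequence of fixed-$n$ equivalence.

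\subsection{Paper outline}
\begin{itemize}
\item Section~\ref{sec:prelim} defines the time-uniform Le Cam distance and develops two tools: a description of drifting Brownian motion by a sequence of signs, and a queue that hands out signs on demand. Together they give a local conversion over a finite horizon.
\item Section~\ref{sec:main} states the equivalence theorem and the impossibility result.
\item Section~\ref{sec:illus} uses the former to transfer anytime-valid procedures.
\end{itemize}
Proofs are in the appendices.

\subsection{Notation}
We write $\Lc$ for a law, $\TV\in[0,1]$ for total variation distance and $\KL$ for Kullback--Leibler divergence. We use Pinsker's inequality $\TV^2\le\KL/2$ without comment. A \emph{sign} is a $\{-1,1\}$-valued random variable. For $u\in L^2$ we put $Y(u)=\int u\,\mathrm dY$. Formally, $Y$ is the sequence of its coordinates in a fixed orthonormal basis, and $Y(u)$ is the corresponding series, set to zero if it diverges. The constants $C,c>0$ may change from line to line. They depend only on $(d,\beta,a,R)$ or $b$, introduced below, unless stated otherwise.

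\section{Foundations and preliminaries}\label{sec:prelim}

\subsection{A time-uniform Le Cam distance}

\begin{definition}\label{def:distance}
A \underline{simulator with burn-in $m$} is a sequence of measurable maps $T_k$, not depending on $f$, that turns inputs $Z_1,Z_2,\dots$ into outputs $T_k(Z_1,\dots,Z_{k\vee m},U)$, $k\ge1$. Here $U$ is uniform on $[0,1]$ and independent of the inputs. For a class $\Fc$ of densities, put
\[
 \bar\delta_m(\Ps,\Gs;\Fc)=\inf_T\sup_{f\in\Fc}\TV\big(T\Ps_f^\infty,\Gs_f^\infty\big),\qquad
 \Db_m(\Fc)=\bar\delta_m(\Ps,\Gs;\Fc)\vee\bar\delta_m(\Gs,\Ps;\Fc),
\]
where $T\Ps_f^\infty$ is the law of the whole output sequence.
\end{definition}

Keeping only the first $m$ outputs gives the classical Le Cam distance $\Delta_m(\Fc)$, so $\Delta_m\le\Db_m$.

Throughout, fix $\beta>0$, $R>2$ and $0<a\le1/2$, and let $p$ be the largest integer strictly below $\beta$. The class $\Fc_\beta$ consists of the densities $f\ge a$ on $[0,1]^d$ with
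\[
 \|f\|_{C^\beta}:=\|f\|_\infty+\max_{|\alpha|=p}\|\partial^\alpha f\|_\infty
 +\max_{|\alpha|=p}\sup_{x\ne y}\frac{|\partial^\alpha f(x)-\partial^\alpha f(y)|}{|x-y|^{\beta-p}}\le R .
\]

\subsection{Brownian motion as a sequence of signs}

Our first tool is the simplest Skorokhod embedding. Such embeddings were used for fixed-$n$ equivalence by Grama and Neumann \cite{GN06}.

Run a standard Brownian motion until it leaves $(-1,1)$, and multiply the path by its terminal value, so that it ends at $+1$. Call the result a \emph{piece}. Its duration has mean $1$ and second moment $5/3$.

\begin{definition}
For $|\theta|<1$, a \underline{$\theta$-tape} is the continuous path obtained by concatenating $\xi_0e_0,\xi_1e_1,\dots$, where the $e_k$ are i.i.d.\ pieces and the $\xi_k$ are i.i.d.\ signs of mean $\theta$, independent of the pieces.
\end{definition}

The signs and pieces can be recovered by cutting the tape each time it has moved by $\pm1$. Let $H(s)$ be the number of pieces completed by time $s$, and let $r(s)\in[0,1)$ be the squared displacement since the last completion.

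\begin{proposition}\label{prop:tape}
(i) The process $H(s)+r(s)-s$ is a martingale in the filtration of $(H,r)$. Its increment over $[s,t]$ has conditional variance at most $4(t-s)$.

(ii) Let $\theta=\tanh\zeta$. On $[0,s]$, the divergence of a $\theta$-tape from Brownian motion with drift $\zeta$ is at most $(s+1)\zeta^4/12$.
\end{proposition}

The proof is in Appendix~\ref{pf:tape}. The proposition says that a Brownian motion with small drift can be traded for a sequence of signs. The remaining difficulty is timing: signs become available at one sequence of random times and are needed at another.

\subsection{Dispensing signs on demand}

\begin{definition}
Fix $c_0>0$ and put $w(q)=c_0/(q+c_0)$. A \underline{dispenser} stores the signs it receives at \emph{supply times}, and returns one sign at each \emph{demand time} $D_0<D_1<\cdots$. Let $Q_k$ be the number of stored signs when demand $k$ arrives. With probability $w(Q_k)$ it returns a fresh fair sign, and we set $\omega_k=1$. Otherwise it removes and returns the oldest stored sign, and we set $\omega_k=0$.
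\end{definition}

Since $w(0)=1$, every demand is met at once. A fair sign that is used only with probability $w$ costs order $w^2$ in divergence, as the next result shows. The same effect is exploited in sample amplification \cite{AGHSV24}, a problem that goes back to Le Cam \cite{LC74}.

\begin{proposition}\label{prop:cost}
Fix the supply times and $\nu$ demand times. Let the supplied signs be i.i.d.\ with mean $\theta$, where $|\theta|\le1-b^{-2}$. Let $\mathsf D$ be the law of the returned signs, and $\mathsf I$ the law of $\nu$ i.i.d.\ signs of mean $\theta$. Then
\[
 \KL(\mathsf D\|\mathsf I)\le b^2\theta^2\,\EE\sum_{k<\nu}w(Q_k)^2,\qquad
 \KL(\mathsf I\|\mathsf D)\le b^2\theta^2\,\EE'\sum_{k<\nu}w(Q_k)^2 .
\]
Under $\EE'$ the queue evolves with $w$ replaced by a function $w'$, determined by $w$ and $\theta$, that satisfies $w/2\le w'\le w$ and $w'(0)=1$.
\end{proposition}

The choice of $w$ pushes the queue away from zero like a Bessel process. A logarithmic Lyapunov function, in the manner of Lamperti \cite{La60}, then bounds the total cost.

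\begin{proposition}\label{prop:queue}
Let $K\ge1$ and $c_0=32(K+1)$. Let $Q_k\in\{0,1,\dots\}$ and $r_k\in[0,1]$ be adapted to $(\Hc_k)_{k\ge0}$ and satisfy
\[
 Q_{k+1}+r_{k+1}=Q_k+r_k+J_k-1+\omega_k,\qquad J_k\ge-1,\quad\omega_k\in\{0,1\}.
\]
Suppose that, for a constant $\eta$,
\[
 \EE[J_k\mid\Hc_k]=1+\eta,\qquad \EE[J_k^2\mid\Hc_k]\le K,\qquad
 \tfrac12w(Q_k)\le\EE[\omega_k\mid\Hc_k]\le w(Q_k).
\]
Then every stopping time $\nu$ with $\EE\nu\le s<\infty$ satisfies
\[
 \EE\sum_{k<\nu}w(Q_k)^2\le C_K\Big[1+s\eta^2+\EE\log\Big(1+\frac{\sqrt s}{1+Q_0}\Big)\Big].
\]
\end{proposition}

Both propositions are proved in Appendix~\ref{pf:queue}.

\subsection{A local conversion over a finite horizon}

Let $g=1+h$ be a density on $[0,1]$. For a dyadic interval $I$ with halves $I_-$ and $I_+$, write $h_I$ for the average of $h$ over $I$, and put $v_I=(h_{I_+}-h_{I_-})/2$. The next theorem assumes a head start of $\ell$ inputs, but uses only $n-\ell$ inputs for $n$ outputs. This saving will pay for the head start of the next block.

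\begin{theorem}\label{thm:local}
Let $b\ge1$, let $n,\ell$ be integers with $1\le\ell\le n/4$, and put $N=\ell^2/n$. There is a randomized algorithm, depending only on $(b,n,\ell)$, that returns $n$ outputs and computes the $k$th from the first $\min\{k+\ell,n-\ell\}$ inputs, with the following property. If the inputs are i.i.d.\ $\Ps_g$ with $1/b\le g\le b$, then the law of the outputs is within
\[
 C\big(\sqrt{\Ec(h)}+e^{-cN}\big)
\]
of $\Gs_g^n$ in total variation, where
\begin{equation}\label{eq:E}
 \Ec(h)=n\|h\|_4^4+N\|h\|_2^2+\sum_{I:\,n|I|\ge1}v_I^2\log\Big(e+\frac1{N|I|}\Big)+\sum_{I:\,n|I|<1}n|I|\,v_I^2 .
\end{equation}
The same holds, for another algorithm, with $\Ps$ and $\Gs$ exchanged.
\end{theorem}

\begin{proof}[Proof sketch]
As in \cite{BCLZ04}, each point falling in $I$ yields a sign that records the half in which it lies. On the Gaussian side, the Haar coordinate of $I$ is a Brownian motion with drift, and hence nearly a tape whose signs have the same mean. We put one dispenser at each $I$. In one direction, points supply signs and the output tape demands them. In the other, the input tape supplies signs and the output points demand them. Supply and demand are nearly balanced, and summing Propositions~\ref{prop:cost} and~\ref{prop:queue} over the tree gives \eqref{eq:E}. The full proof is in Appendix~\ref{pf:local}.
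\end{proof}

\section{Time-uniform asymptotic equivalence}\label{sec:main}

\subsection{Equivalence over H\"older classes}

Define the rate
\[
 \rho(m)=m^{-\frac{2\beta-1}{4\beta+2}}\quad\text{if }d=1,\qquad\qquad
 \rho(m)=m^{-\frac{4\beta-d^2}{2d(2\beta+d)}}\log m\quad\text{if }d\ge2 .
\]

\begin{theorem}[Time-uniform equivalence]\label{thm:main}
Suppose that $d=1$ and $\beta>1/2$, or that $d\ge2$ and $\beta>d^2/4$. Then for all $m\ge2$,
\[
 \Db_m(\Fc_\beta)\le C\rho(m).
\]
If $d=1$, then also $\Db_m(\Fc_\beta)\ge c\rho(m)$ for all sufficiently large $m$.
\end{theorem}

The proof in Appendix~\ref{pf:main} runs Theorem~\ref{thm:local} on blocks of doubling length, each centered at an estimate computed from earlier blocks. The lower bound is inherited from the fixed-$n$ result of \cite{RS18}. Since $\Delta_m\le\Db_m$, the upper bound also gives fixed-$n$ bounds for $\beta>1$ and for $d\ge2$, which the construction of \cite{RS18} does not cover.

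\subsection{On the failure of time-uniform equivalence}

Does fixed-$n$ equivalence imply time-uniform equivalence in general? The next theorem shows that it does not. It also shows that the smoothness conditions of Theorem~\ref{thm:main} are sharp for $d\le2$.

\begin{theorem}[Impossibility and separation]\label{thm:hard}
(i) If $\beta\le d/2$, then $\Db_m(\Fc_\beta)=1$ for every $m$.

(ii) For $d=1$ there is a class $\Fc^\star\subset\Fc_{1/2}$ such that
\[
 \lim_{n\to\infty}\Delta_n(\Fc^\star)=0\qquad\text{and}\qquad\Db_m(\Fc^\star)=1\quad\text{for every }m.
\]
\end{theorem}

The proof is in Appendix~\ref{pf:hard}. The obstruction is skewness. In a suitable decision problem, skewed data perform slightly worse than Gaussian data. Over $\Fc^\star$ this shortfall is too small to detect at any one sample size. However, it has the same sign along a geometric sequence of sample sizes, while the random fluctuations at those sizes are only weakly correlated. A test that follows the whole stream can therefore add the shortfalls up.

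\section{Illustration: Transferring anytime-valid procedures}\label{sec:illus}

A \emph{sequential procedure with burn-in $m$} is a sequence of possibly randomized actions $(A_k)_{k\ge m}$, where $A_k$ is computed from the first $k$ observations. An action may be an estimate, a confidence set, or a decision to stop.

\begin{corollary}\label{cor:transfer}
Assume the conditions of Theorem~\ref{thm:main}. For every sequential procedure $(A_k)_{k\ge m}$ in either model, there is one, $(A_k')_{k\ge m}$, in the other model such that
\[
 \sup_{f\in\Fc_\beta}\TV\big(\Lc_f((A_k)_{k\ge m}),\Lc_f((A'_k)_{k\ge m})\big)\le C\rho(m).
\]
In particular, for any $[0,1]$-valued loss depending on $f$ and the whole sequence of actions, the minimax risks in the two models differ by at most $C\rho(m)$.
\end{corollary}

\begin{proof}
Apply the procedure to the output of the simulator. For $k\ge m$, the first $k$ outputs require only the first $k$ inputs.
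\end{proof}

For an example, let $\widetilde Y_1,\widetilde Y_2,\dots$ be simulated from $X_1,X_2,\dots$. Let $u_k$ be any unit vector of $L^2$ chosen on the basis of $\widetilde Y_1,\dots,\widetilde Y_{k-1}$. Let $x_\alpha$ be the upper $\alpha$-quantile of $\chi^2_3$, and set
\[
 \mathcal C_k=\Big\{f\in\Fc_\beta:\ \Big|\sum_{i\le k}\big(\widetilde Y_i(u_i)-\langle2\sqrt f,u_i\rangle\big)\Big|<\sqrt{k\,[x_\alpha+\log(k/m)]}\Big\}.
\]
With genuine white noise, the summands at the true $f$ are i.i.d.\ standard normal. Robbins and Siegmund \cite{RoS70} showed that a standard Brownian motion satisfies $W_t^2\ge t(x+\log t)$ for some $t\ge1$ with probability $\PP(\chi^2_3>x)$. Hence
\[
 \sup_{f\in\Fc_\beta}\PP_f\big(\exists k\ge m:\ f\notin\mathcal C_k\big)\le\alpha+C\rho(m).
\]
No boundedness, smoothness or Lindeberg condition is imposed on the directions $u_k$. Taking $u_k=\sqrt{f_0}$ for an arbitrary density $f_0$ gives a confidence sequence for the Hellinger affinity $\int\sqrt{ff_0}$.

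\section{Summary \& discussion}

We have shown that density estimation and Gaussian white noise can simulate each other in real time over an infinite horizon. On the interval we determined the smoothness threshold and the exact order of the error, and in the plane we determined the threshold. We also showed that this notion of equivalence is strictly stronger than Le Cam's. Our results leave open the range $d/2<\beta\le d^2/4$ for $d\ge3$, and the exact order of $\Db_m$ for $d\ge2$. It would also be interesting to allow densities that approach zero, as \cite{RS18} does at a fixed sample size.

\appendix
\section{Proofs of the main results}

\subsection{Proof of Proposition~\ref{prop:tape}}\label{pf:tape}

The pair $(H,r)$ does not involve the signs, so in (i) we may take $\theta=0$. By symmetry and the strong Markov property, the tape is then a standard Brownian motion $W$. Let $V(s)\in(-1,1)$ be the displacement since the last completion. It\^o's formula gives $H(s)+r(s)-s=2\int_0^sV\,\mathrm dW$. This proves (i), and shows that $\EE H(s)\le s$.

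For (ii), take the law of a signed piece at $\theta=0$ as reference. A signed piece with sign $\xi$ and duration $t$ has density $1+\theta\xi=e^{\zeta\xi}/\cosh\zeta$ under the $\theta$-tape. Under Brownian motion with drift $\zeta$ it has density $e^{\zeta\xi-\zeta^2t/2}$. The divergence per piece is therefore $\zeta^2/2-\log\cosh\zeta\le\zeta^4/12$. The first $H(s)+1$ signed pieces determine the path on $[0,s]$, and $H(s)+1$ is a stopping time for the sequence of pieces. Wald's identity and data processing complete the proof.\qed

\subsection{Proofs of Propositions~\ref{prop:cost} and~\ref{prop:queue}}\label{pf:queue}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
Let $\tilde\xi_k$ be the $k$th returned sign. Given $(\tilde\xi_i,\omega_i)_{i<k}$, the value $Q_k$ is known and the stored signs are still i.i.d.\ with mean $\theta$. Write $w=w(Q_k)$ and $\pi=1-w$. Then $\tilde\xi_k$ has conditional mean $\pi\theta$. Given also $\tilde\xi_k$, the probability that $\omega_k=1$ is $w/(1+\pi\theta\tilde\xi_k)$.

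Define a second law $\PP'$ for the pairs. Under it, $\tilde\xi_k$ has mean $\theta$ given the past, and $\omega_k$ given the past and $\tilde\xi_k$ has the conditional law just computed. The returned signs have law $\mathsf I$ under $\PP'$. The probability that $\omega_k=1$ given the past is
\[
 w'=\frac w2\Big[\frac{1+\theta}{1+\pi\theta}+\frac{1-\theta}{1-\pi\theta}\Big]=w\,\frac{1-\pi\theta^2}{1-\pi^2\theta^2}\in[w/2,w],
\]
which equals $1$ when $Q_k=0$.

By the chain rule, the divergence between the two laws of the pairs, in either order, is the expected sum of the divergences between signs of means $\pi\theta$ and $\theta$. The expectation is under the first law. Signs of means $x$ and $y$ have divergence at most $(x-y)^2/(1-y^2)$, so each term is at most $b^2\theta^2w^2$. Data processing gives both claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:queue}]
Put $y_k=Q_k+r_k+c_0$, $w_k=w(Q_k)$ and $\delta_k=y_{k+1}-y_k$. Then
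\[
 \frac{w_k}{2c_0}\le\frac1{y_k}\le\frac{w_k}{c_0},\qquad \delta_k\ge-2\ge-\frac{y_k}2,\qquad \EE[\delta_k^2\mid\Hc_k]\le2K+2=\frac{c_0}{16}.
\]
Using $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, and then $|\eta|w_k\le w_k^2/16+4\eta^2$, we get
\[
 \EE\Big[\log\frac{y_{k+1}}{y_k}\Bigm|\Hc_k\Big]\ge\frac{w_k^2}{4c_0}-\frac{|\eta|w_k}{c_0}-\frac{w_k^2}{16c_0}\ge\frac{w_k^2}{8c_0}-\frac{4\eta^2}{c_0}.
\]
Let $S=\EE\sum_{k<\nu}w_k^2$, so that $S\le s<\infty$. The increments have bounded conditional second moments, so we may sum up to $\nu$:
\begin{equation}\label{eq:S}
 S\le8c_0\,\EE\log(y_\nu/y_0)+32s\eta^2 .
\end{equation}
Put $\Lambda=|y_\nu-y_0|/\sqrt s$. Split $y_\nu-y_0$ into its martingale and predictable parts. Since $\EE\sum_{k<\nu}w_k\le\sqrt{sS}$, this gives $\EE\Lambda\le\sqrt{c_0}+|\eta|\sqrt s+\sqrt S$. Moreover $y_\nu/y_0\le(1+\Lambda)(1+\sqrt s/y_0)$, so
\[
 \EE\log(y_\nu/y_0)\le\sqrt{c_0}+|\eta|\sqrt s+\sqrt S+\EE\log\big(1+\sqrt s/(1+Q_0)\big).
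\]
Insert this into \eqref{eq:S} and use $8c_0\sqrt S\le S/2+32c_0^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{pf:local}

Call $I$ \emph{active} if $n|I|\ge1$. Order the dyadic intervals by decreasing length, breaking ties arbitrarily. Put
\[
 g_I=1+h_I,\qquad\theta_I=v_I/g_I,\qquad\lambda=1-2\ell/n\in[1/2,1).
\]
Then $|\theta_I|\le1-b^{-2}$ and $|\theta_I|\le b|v_I|$. Also,
\begin{equation}\label{eq:budget}
 \lambda k+\ell\le\min\{k+\ell,\,n-\ell\}\qquad\text{for }k\le n.
\end{equation}
All dispensers use $c_0=32(K+1)$ with $K=12b^2$.

In an infinite i.i.d.\ sample from $g$, let each point of $I$ give the sign $\pm1$ according as it lies in $I_\pm$. These signs are i.i.d.\ with mean $\theta_I$, and the sequences belonging to different intervals are independent. Indeed, the sample can be generated from such sequences by sending each point down the tree.

We have $\frac12[(h_I+v_I)^4+(h_I-v_I)^4]-h_I^4=6h_I^2v_I^2+v_I^4$. Telescoping and martingale convergence give the second identity below, and the first is Parseval's:
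\begin{equation}\label{eq:haar}
 \sum_I|I|\,v_I^2=\|h\|_2^2,\qquad\sum_I|I|\,(6h_I^2v_I^2+v_I^4)=\|h\|_4^4 .
\end{equation}

\paragraph{Step I: Replacing white noise by tapes}
Let $\chi_I=|I|^{-1/2}(\mathbf 1_{I_+}-\mathbf 1_{I_-})$, and let $Y_1,\dots,Y_{2n}$ be i.i.d.\ $\Gs_g$. Define
\begin{equation}\label{eq:B}
 B_I(k|I|)=|I|^{1/2}\sum_{i\le k}Y_i(\chi_I),\qquad0\le k\le2n,
\end{equation}
and interpolate with independent Brownian bridges. The $B_I$ are independent Brownian motions with drifts $z_I=|I|^{-1/2}\langle2\sqrt g,\chi_I\rangle$, and they are independent of the $Y_i(1)$.

Define the \emph{ideal system} as follows. The $Y_i(1)$ are i.i.d.\ $\mathcal N(2,1)$. For active $I$ the path $B_I$ is a $\theta_I$-tape, and for inactive $I$ it is a standard Brownian motion. All of these are independent. We claim that the true and ideal systems, with $B_I$ restricted to $[0,2n|I|]$, are within $C\sqrt{\Ec(h)}$ in total variation.

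Let $\zeta_I=\artanh\theta_I$ for active $I$, and $\zeta_I=0$ otherwise. Since $2\sqrt g-2-h=-(\sqrt g-1)^2$, Parseval's identity gives
\[
 \langle2\sqrt g-2,1\rangle^2+\sum_I|I|(z_I-v_I)^2\le\|h\|_4^4 .
\]
For active $I$ we have $|v_I-\zeta_I|\le|h_I\theta_I|+C|\theta_I|^3\le C(|h_Iv_I|+v_I^2)$. By \eqref{eq:haar}, changing the mean of the $Y_i(1)$ to $2$ and the drifts to $\zeta_I$ costs divergence
\[
 n\langle2\sqrt g-2,1\rangle^2+n\sum_I|I|(z_I-\zeta_I)^2\le Cn\|h\|_4^4+2\sum_{I\text{ inactive}}n|I|v_I^2 .
\]
By Proposition~\ref{prop:tape}(ii), then replacing the active Brownian motions by tapes costs at most $\sum_{I\text{ active}}3n|I|\zeta_I^4/12\le Cn\|h\|_4^4$. The claim follows from the triangle inequality for $\TV$.

\paragraph{Step II: The queue at one interval}
Fix an active $I$. Clock time $t$ corresponds to \emph{local time} $t|I|$. In local time, supplies start at $-\ell|I|/2$, demands start at $0$, and $\nu$ is the number of demands in $[0,n|I|]$. We need two arrangements, each with supply independent of demand.
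\begin{itemize}
\item[(a)] Supplies form a Poisson process of rate $\lambda g_I$. Here $D_0=0$, and the gaps $D_{k+1}-D_k$ are the durations of i.i.d.\ pieces.
\item[(b)] Supplies are the completion times of i.i.d.\ pieces. Demands form a Poisson process of rate $g_I/\lambda$.
\end{itemize}
We claim that in both arrangements, whether the queue evolves with $w$ or with $w'$,
\begin{equation}\label{eq:node}
 \EE\sum_{k<\nu}w(Q_k)^2\le C\Big[n|I|h_I^2+N|I|+\log\Big(e+\frac1{N|I|}\Big)\Big].
\end{equation}

Let $\Hc_k$ be generated by $D_0,\dots,D_k$, by $\omega_0,\dots,\omega_{k-1}$, and by the supply process up to $D_k$. In (b), the supply process means the pair $(H,r)$, shifted to start at $-\ell|I|/2$.

In (a), let $r_k=0$ and let $J_k$ count the supplies in $(D_k,D_{k+1}]$. Its conditional mean is $\lambda g_I$, and its conditional second moment is at most $b+5b^2/3\le K$.

In (b), let $r_k=r(D_k)$ and let $J_k\ge-1$ be the increment of $H+r$ over $(D_k,D_{k+1}]$. By Proposition~\ref{prop:tape}(i), its conditional mean is $\lambda/g_I$, and its conditional second moment is at most $4b^2+8b\le K$.

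So Proposition~\ref{prop:queue} applies in both cases, with $|\eta|\le C(|h_I|+\ell/n)$ and $s=2bn|I|$. In (a) the bound on $\EE\nu$ uses $\EE\nu\le n|I|+1\le2n|I|$.

It remains to control $Q_0$. Let $V$ be the number of supplies before time $0$ in (a), and $V=H(0)+r(0)$ in (b). Then $1+Q_0\ge V$, $\EE V\ge c\ell|I|$ and $\mathrm{Var}\,V\le C\ell|I|$. Chebyshev's inequality gives $\EE[1/(1+Q_0)]\le C/(\ell|I|)$. By Jensen's inequality, the logarithmic term in Proposition~\ref{prop:queue} is at most $\log(1+C/\sqrt{N|I|})$. This proves \eqref{eq:node}. Together with \eqref{eq:haar}, it yields
\begin{equation}\label{eq:allnodes}
 \sum_{I\text{ active}}\theta_I^2\ \EE\sum_{k<\nu_I}w(Q_{I,k})^2\le C\,\Ec(h).
\end{equation}

\paragraph{Step III: From points to white noise}
Suppose first that infinitely many inputs are available. Release them in order at the times of an independent Poisson process of rate $\lambda$ on $[-\ell/2,\infty)$, which we call the clock. When a point is released, it supplies its sign to the dispenser of every active interval containing it.

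For each active $I$, draw i.i.d.\ pieces and lay them end to end from local time $0$. At the start of each piece, demand a sign and multiply the piece by it. This defines $B_I$ on $[0,n|I|]$. Generate the inactive $B_I$ and the $Y_i(1)$ as in the ideal system. Read off the outputs $\widetilde Y_1,\dots,\widetilde Y_n$ from \eqref{eq:B}.

If the returned signs were independent with means $\theta_I$, and independent of the pieces, we would have the ideal system. To compare with this case, fix an active $I$. Condition on the clock, on all pieces, and on the supplied signs and dispenser randomness of all intervals preceding $I$. This determines the supply and demand times at $I$, and all signs returned at preceding intervals. The signs supplied to $I$ remain i.i.d.\ with mean $\theta_I$. Before conditioning, the times at $I$ follow arrangement (a). By the chain rule, convexity of $\KL$, the first bound of Proposition~\ref{prop:cost} and \eqref{eq:allnodes}, the divergence from the ideal system is at most $C\Ec(h)$. By Step I, the outputs are within $C\sqrt{\Ec(h)}$ of $\Gs_g^n$.

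The output $\widetilde Y_k$ uses only inputs released by clock time $k$. Call the clock \emph{good} if, for every $t\in[0,n]$, at most $\lambda t+\ell$ inputs are released by time $t$. This bound exceeds the mean by at least $\ell/2$. Doob's inequality for the exponential martingale shows that the clock is good except with probability $e^{-c\ell^2/n}$. Let the algorithm return fixed values if the clock is not good. By \eqref{eq:budget}, it then uses only the permitted inputs.

\paragraph{Step IV: From white noise to points}
Suppose first that $2n$ inputs are available, and form the paths \eqref{eq:B}. Cut each active $B_I$ whenever it has moved by $\pm1$. A sign completed at time $s$ of the path is supplied to the dispenser of $I$ at local time $s-\ell|I|/2$.

Let the clock $\Gamma_1<\Gamma_2<\cdots$ be an independent Poisson process of rate $1/\lambda$ on $[0,\infty)$. At each time $\Gamma_k\le n$, generate $\widetilde X_k$ by walking down the tree. At an active interval, demand a sign and move to the corresponding half. At an inactive interval, use a fair sign.

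By Step I we may replace the paths by the ideal system, at a cost of $C\sqrt{\Ec(h)}$. The supplied signs are then independent of the supply times, and supplies to different intervals are independent. Let $\mathsf A$ be the resulting law of the clock and all walks. Let $\mathsf T$ be their law when each interval $I$ instead returns i.i.d.\ signs of mean $\theta_I$. Under $\mathsf T$ the points are i.i.d.\ $\Ps_g$ given the clock.

Expand $\KL(\mathsf T\|\mathsf A)$ by the chain rule over intervals. The demand times at $I$ are determined by the clock and the preceding intervals. They are averaged under $\mathsf T$, where they form a Poisson process of rate $g_I/\lambda$ in local time. By convexity we may also condition on the supply times. The term for an active $I$ is then controlled by the second bound of Proposition~\ref{prop:cost}, in arrangement (b). An inactive $I$ contributes at most $\theta_I^2$ per demand, and so at most $2bn|I|\theta_I^2$. By \eqref{eq:allnodes}, $\KL(\mathsf T\|\mathsf A)\le C\Ec(h)$.

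The output $\widetilde X_k$ uses only the first $\lceil\Gamma_k+\ell/2\rceil$ inputs. Call the clock good if $\Gamma_k\le\lambda k+\ell/2$ for all $k\le n$. Again this fails with probability at most $e^{-c\ell^2/n}$. For a good clock, $\Gamma_n\le n$, and by \eqref{eq:budget} only the permitted inputs are used. Return $\widetilde X_1,\dots,\widetilde X_n$ if the clock is good, and fixed values otherwise.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

The argument is the same in both directions. Since $\Db_m\le1$, we may assume that $m$ is large.

\paragraph{Step I: Changing the reference density}
Fix $\mu\in\Fc_\beta$. Starting from $[0,1]^d$, cut each box into two boxes of equal $\mu$-mass, cycling through the coordinate directions. This assigns to each dyadic interval $I$ a box $A_I$ with $\mu(A_I)=|I|$. By Lemma~\ref{lem:boxes}, $\operatorname{diam}A_I\le C|I|^{1/d}$. The map $\varphi$ that sends each $A_I$ to $I$ is therefore an isomorphism, modulo null sets, from $([0,1]^d,\mu)$ to Lebesgue measure on $[0,1]$.

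Put $u=f/\mu$ and $g=1+h=u\circ\varphi^{-1}$, so that $1/b\le g\le b$ with $b=R/a$. The map $\varphi$ carries $\Ps_f$ to $\Ps_g$. The unitary map $\phi\mapsto(\phi/\sqrt\mu)\circ\varphi^{-1}$ between the two $L^2$ spaces sends $\sqrt f$ to $\sqrt g$, and so carries $\Gs_f$ to $\Gs_g$. Both transformations are invertible, act on one observation at a time, and depend only on $\mu$. Theorem~\ref{thm:local} thus converts between $\Ps_f$ and $\Gs_f$. We call this the conversion \emph{centered at $\mu$}.

\paragraph{Step II: The error on one block}
Put $\ell(n)=\lceil n^{(\beta+d)/(2\beta+d)}\rceil$. For large $n$, consider a block with $n'\in[n/3,n]$ outputs and head start $\ell(n)$. Then
\[
 N=\ell(n)^2/n'\asymp n^{d/(2\beta+d)},\qquad N/n\asymp N^{-2\beta/d}.
\]
Center the conversion at the estimator $\mu$ of Lemma~\ref{lem:pilot}, computed from at least $n/4$ observations of either model that are independent of the block. We claim that the conditional total variation error given $\mu$ has expectation at most $C\rho(n)$. It suffices to show that $\EE\,\Ec(h)\le C\rho(n)^2$.

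We have $\|h\|_2\le\|h\|_4\le C\|f-\mu\|_4$ and $\EE\|f-\mu\|_4^4\le C(N/n)^2$. So the first two terms of \eqref{eq:E} have expectation at most $CN^2/n$.

For the other two terms, put $V_j=\sum_{|I|=2^{-j}}v_I^2$. By Cauchy--Schwarz, $v_I^2\le|I|^{-1}\int_{A_I}(u-x)^2\mu$ for every constant $x$. If $d=1$ and $\beta\le1$, H\"older continuity of $u$ gives
\begin{equation}\label{eq:V1}
 V_j\le C2^{j(1-2\beta)} .
\end{equation}
In all other cases $\beta>1$. The Poincar\'e inequality on the boxes $A_I$ and Lemma~\ref{lem:grad} then give
\begin{equation}\label{eq:V2}
 V_j\le C2^{j(1-2/d)}\|\nabla u\|_2^2,\qquad\EE\|\nabla u\|_2^2\le CN^{1+2/d}/n .
\end{equation}

Let $d=1$. The last two terms of \eqref{eq:E} add up to at most $\sum_jV_j\log(e+2^j/N)$. By \eqref{eq:haar}, the levels with $2^j\le N$ contribute at most $CN\|h\|_2^2$. The levels with $2^j>N$ contribute at most $CN^{1-2\beta}$ under \eqref{eq:V1}, and at most $C\|\nabla u\|_2^2/N$ under \eqref{eq:V2}. In each case the expectation is at most $CN^2/n\asymp\rho(n)^2$.

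Let $d\ge2$. By \eqref{eq:V2}, the last two terms are at most $Cn^{1-2/d}(\log n)^2\|\nabla u\|_2^2$. This has expectation at most $CN(N/n)^{2/d}(\log n)^2\asymp\rho(n)^2$, which also dominates $N^2/n$. The claim is proved.

\paragraph{Step III: The burn-in}
We use the two-stage localization of \cite{N96}. Let $m_1=\lfloor m/2\rfloor$, $m_2=m-m_1$ and $\ell_0=\ell(m)$. Split the first $m-2\ell_0$ inputs into groups $\mathbf Z_1,\mathbf Z_2$ of sizes $m_1-\ell_0$ and $m_2-\ell_0$.

Convert $\mathbf Z_2$ into $m_2$ outputs $\mathbf O_2$, centering at the estimator computed from $\mathbf Z_1$. By Step II, the pair $(\mathbf Z_1,\mathbf O_2)$ is within $C\rho(m)$ of an independent pair whose second member has exactly the target law. Next convert $\mathbf Z_1$ into $m_1$ outputs $\mathbf O_1$, centering at the estimator computed from $\mathbf O_2$. Applying Step II to the independent pair shows that $(\mathbf O_1,\mathbf O_2)$ is within $2C\rho(m)$ of $m$ i.i.d.\ target observations.

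\paragraph{Step IV: Joining the blocks}
For $i\ge0$ let $n_i=2^im$ and $\ell_i=\ell(n_i)$. Block $i$ produces the outputs with indices in $(n_i,2n_i]$. It uses head start $\ell_i$, fresh external randomness, and the $n_i-\ell_i$ inputs with indices in $(n_i-\ell_i,\,2n_i-2\ell_i]$. It is centered at the estimator computed from the first $n_i-\ell_i$ inputs. Since $\ell_{i+1}\le2\ell_i$, the input ranges of the blocks and of the burn-in are disjoint.

Output $n_i+k$ needs inputs only up to index $(n_i-\ell_i)+(k+\ell_i)=n_i+k$. So we have a simulator with burn-in $m$.

The first $n_i-\ell_i$ inputs and the earlier randomness determine both the centering and all earlier outputs. They are independent of the inputs of block $i$. By Step II, replacing the outputs of block $i$ by independent target observations changes the law of the first $2n_i$ outputs by at most $C\rho(n_i)$. By induction, every finite initial segment of the output is within
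\[
 2C\rho(m)+C\sum_{i\ge0}\rho(2^im)\le C'\rho(m)
\]
of the target. The total variation distance between two laws on a sequence space is the limit of the distances between their finite-dimensional marginals. This proves the upper bound.

\paragraph{Step V: The lower bound}
Let $d=1$. Take $\Theta=\{f\in\mathcal H^\beta(R):f\ge1/2\}$, where $\mathcal H^\beta(R)$ is the subset of the $C^\beta$-ball of densities defined in \cite[Section 2]{RS18}. Then $\Theta\subset\Fc_\beta$, and the uniform density lies in the interior parameter space of $\Theta$ in the sense of that paper. For this class, \cite[Theorem 3]{RS18} states that the Le Cam distance between the Poisson process of intensity $mf$ and white noise is at least $c\rho(m)$ for large $m$. By \cite[Theorem 1]{RS18}, the distance between the Poisson process and $m$ i.i.d.\ observations is $O(m^{-\beta/(2\beta+1)}\log m)=o(\rho(m))$. Hence $\Db_m(\Fc_\beta)\ge\Delta_m(\Theta)\ge c\rho(m)/2$ for large $m$.\qed

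\subsection{Proof of Theorem~\ref{thm:hard}}\label{pf:hard}

Fix a smooth $\psi$ with compact support in $(0,1)^d$ such that $\int\psi=0$, $\int\psi^2=1$ and $\kappa:=\int\psi^3>0$. Constants may depend on $\psi$. For $j\ge j_0$, divide $[0,1]^d$ into $M=2^{dj}$ congruent cubes. Let $\psi_i$ be $\psi$ rescaled to the $i$th cube, with its height unchanged. Put
\[
 \tau=M^{-1/2}j^{-1/4},\qquad f_\sigma=1+\tau\sum_{i=1}^M\sigma_i\psi_i,\qquad\sigma\in\{-1,1\}^M .
\]
Let $\Fc^\star$ consist of the uniform density and all $f_\sigma$, for all $j\ge j_0$. If $\beta\le d/2$, then $\|f_\sigma-1\|_{C^\beta}\le Cj^{-1/4}$, so $\Fc^\star\subset\Fc_\beta$ when $j_0$ is large.

Fix $m$ and a simulator from $\Ps$ to $\Gs$ with burn-in $m$, and draw $\sigma$ uniformly. We construct an event in terms of $\sigma$ and $(Y_k)$. As $j\to\infty$, its probability will tend to one for genuine white noise and to zero for the simulated stream. This implies $\Db_m(\Fc^\star)=1$, and hence (i).

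\paragraph{Step I: The test}
Let $r$ range over the $L\asymp j$ integers in $(j/80,j/40]$, and let $*$ denote the largest of them. Put $s_r=4^r$ and $\eps_r=\tau\sqrt{s_r}$. Then $\min_rs_r\to\infty$ and $s_*\le\tau^{-1/10}$. Let
\[
 F(z)=z^2/2+\sin z-e^{-1/2}z .
\]
This function is convex, with bounded second and third derivatives. For a standard normal $G$ we have $\EE F(G)=1/2$ and $\EE F'(G)=0$. Define
\begin{gather*}
 Z_{ir}=s_r^{-1/2}\sum_{k\le Ms_r}Y_k(\psi_i),\qquad a_{ir}=F'(Z_{ir}),\qquad A_i=\sum_ra_{ir},\\
 D=\sum_{i,r}\big\{\eps_rF(Z_{ir})+(\sigma_i-\eps_rZ_{ir})a_{ir}\big\},\qquad\bar D=\frac M2\sum_r\eps_r .
\end{gather*}
The event is
\[
 \mathcal A=\Big\{D\ge\bar D-\sqrt M\,j^{2/3},\quad\sum_iA_i^2\le Mj^{5/4},\quad\max_{i,r}|a_{ir}|\le j\Big\}.
\]

\paragraph{Step II: Genuine white noise passes the test}
Here $Z_{ir}=G_{ir}+\eps_r\sigma_i+O(\tau\eps_r)$. The $G_{ir}$ are standard normal, independent of $\sigma$, and independent across $i$. The correlation of $G_{ir}$ and $G_{ir'}$ is $2^{-|r-r'|}$. Since $\EE F'(G)=0$, the Hermite expansion of $F'$ gives $|\EE F'(G_{ir})F'(G_{ir'})|\le C2^{-|r-r'|}$. Therefore
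\begin{equation}\label{eq:mehler}
 \EE\Big(\sum_rF'(G_{ir})\Big)^2\le CL .
\end{equation}
As $\sum_r\eps_r\le1$ for large $j$, it follows that $\EE\sum_iA_i^2\le CML$. So the second condition in $\mathcal A$ holds with probability tending to one. The third does too, by a Gaussian union bound.

By Taylor expansion, the $(i,r)$ term of $D$ equals
\[
 \sigma_iF'(G_{ir})+\eps_r\big[F(G_{ir})+F''(G_{ir})-G_{ir}F'(G_{ir})\big]+O\big(\eps_r^2(1+|G_{ir}|)\big).
\]
The bracket has mean $1/2$, by Gaussian integration by parts, and bounded variance. Also $M\sum_r\eps_r^2\le2M\tau^{19/10}=o(\sqrt M)$. With \eqref{eq:mehler} we obtain $D=\bar D+O_P(\sqrt{ML})$. Hence $\PP(\mathcal A)\to1$.

\paragraph{Step III: The simulated stream fails the test}
Now compute the statistics from the simulated stream. Put $S_{ir}=\sum_{k\le Ms_r}\psi_i(X_k)$. Let $N_{ir}\sim\mathrm{Bin}(Ms_r,1/M)$ count the points among $X_1,\dots,X_{Ms_r}$ that lie in cube $i$. By convexity of $F$,
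\begin{equation}\label{eq:convex}
 D\le\underbrace{\sum_{i,r}\eps_rF\big(S_{ir}/\sqrt{s_r}\big)}_{D_1}+\underbrace{\sum_{i,r}(\sigma_i-\tau S_{ir})a_{ir}}_{D_2}.
\end{equation}

We first bound $D_1$, conditionally on $\sigma$. Dropping the indices, $\EE S/\sqrt s=O(\eps)$ and $\EE S^2/s=1+O(\eps)$. Moreover,
\[
 \EE e^{\mathrm iS/\sqrt s}=\Big(1+\frac1M\int(e^{\mathrm i\psi/\sqrt s}-1)(1+\tau\sigma_i\psi)\Big)^{Ms}
 =\exp\Big(-\frac12-\frac{\mathrm i\kappa}{6\sqrt s}+O(s^{-1}+\eps)\Big).
\]
Since $s\to\infty$, $\eps\sqrt s\to0$ and $e^{-1/2}>1/2$, we get $\EE F(S/\sqrt s)\le\frac12-\kappa/(12\sqrt s)$ for large $j$. Thus $\EE[D_1\mid\sigma]\le\bar D-\kappa ML\tau/12$.

Deleting one point changes $\sum_iF(S_{ir}/\sqrt{s_r})$ by at most $C$ times the number of points in its cube. By the Efron--Stein inequality, this sum has conditional variance at most $CMs_r^3$. Since $\sum_r\eps_rs_r^{3/2}\le2\tau s_*^2\to0$,
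\begin{equation}\label{eq:D1}
 D_1\le\bar D-\kappa ML\tau/12+o_P(\sqrt M).
\end{equation}

We turn to $D_2$. Let $\mathcal G_r$ be generated by $U$, by $X_1,\dots,X_{Ms_r}$, and by the labels of the cubes containing all the $X_k$. Once $M\ge m$, Definition~\ref{def:distance} makes $a_{ir}$ measurable with respect to $\mathcal G_r$. This is the only use of the constraint on the simulator.

The labels are independent of $\sigma$, because $\int\psi=0$. Given the labels, the cubes, each with its sign $\sigma_i$ and its points, are independent. They remain so given $\mathcal G_r$. By Bayes' formula,
\[
 \hat\sigma_{ir}:=\EE[\sigma_i\mid\mathcal G_r]=\tanh\sum_{k\le Ms_r}\artanh\big(\tau\psi_i(X_k)\big).
\]
In particular $|\hat\sigma_{ir}|\le C\tau N_{ir}$ and $|\hat\sigma_{ir}-\tau S_{ir}|\le C\tau^3N_{ir}^3$. Put $a'_{ir}=a_{ir}\mathbf 1\{|a_{ir}|\le j\}$ and $A'_i=A_i\mathbf 1\{\sum_lA_l^2\le Mj^{5/4}\}$. On $\mathcal A$,
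\[
 D_2=\sum_i(\sigma_i-\hat\sigma_{i*})A'_i+\sum_r\sum_i(\hat\sigma_{i*}-\hat\sigma_{ir})a'_{ir}+\sum_{i,r}(\hat\sigma_{ir}-\tau S_{ir})a'_{ir}.
\]
We bound the three sums in turn.
\begin{itemize}
\item Given $\mathcal G_*$, the terms of the first sum are independent and centered. Its second moment is at most $Mj^{5/4}$.
\item For fixed $r$, the terms of the second sum are independent and centered given $\mathcal G_r$. The double sum therefore has $L^2$ norm at most $CLj\sqrt M\,\tau s_*=o(\sqrt M)$.
\item The third sum has $L^1$ norm at most $CLjM\tau^3s_*^3=o(1)$.
\end{itemize}
Combining these bounds with \eqref{eq:convex} and \eqref{eq:D1}, on $\mathcal A$ we must have
\[
 \kappa ML\tau/12\le\sqrt M\,j^{2/3}+O_P\big(\sqrt M\,j^{5/8}\big).
\]
The left-hand side has order $\sqrt M\,j^{3/4}$. Hence $\PP(\mathcal A)\to0$.

\paragraph{Step IV: Fixed-$n$ equivalence over $\Fc^\star$}
Let $d=1$, and let $\bar f_k$ be the average of $f$ over dyadic intervals of length $2^{-k}$. By \cite[Theorem 1]{BCLZ04}, $\Delta_n\to0$ over any class of densities that is bounded away from zero and compact in both of the norms
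\[
 \|f\|_{(q)}=\Big(\Big|\int f\Big|^q+\sum_{k\ge0}2^{kq/2}\|\bar f_{k+1}-\bar f_k\|_q^q\Big)^{1/q},\qquad q\in\{2,4\}.
\]
For $f=f_\sigma-1$, the differences $\bar f_{k+1}-\bar f_k$ vanish when $k<j$, and are bounded by $C\tau2^{j-k}$ when $k\ge j$. So $\|f_\sigma-1\|_{(q)}\le C\tau2^{j/2}=Cj^{-1/4}$. There are finitely many $f_\sigma$ for each $j$. Thus $\Fc^\star$ is a convergent sequence together with its limit, and is compact in both norms. This proves (ii).\qed

\section{Auxiliary lemmas}

\begin{lemma}[Pilot estimators]\label{lem:pilot}
From $n$ observations of either model one can compute an estimator $\mu$, with values in a finite subset of $\Fc_\beta$, such that $\sup_{f\in\Fc_\beta}\EE\|\mu-f\|_4^4\le Cn^{-4\beta/(2\beta+d)}$.
\end{lemma}
\begin{proof}
Divide $[0,1]^d$ into $N\asymp n^{d/(2\beta+d)}$ congruent cubes. Take an orthonormal basis of the piecewise polynomials of degree at most $p$, each member supported on one cube and bounded by $C\sqrt N$. Let $\hat\phi$ be the projection estimator of $\phi_f$, where $\phi_f=f$ in the density model and $\phi_f=2\sqrt f$ in the white noise model.

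Since $f\ge a$, we have $\|\phi_f\|_{C^\beta}\le C$, so the bias is $O(N^{-\beta/d})$ uniformly. Each estimated coefficient has fourth central moment at most $C(n^{-2}+Nn^{-3})\le Cn^{-2}$. Hence $\EE\|\hat\phi-\phi_f\|_4^4\le C(N^{-4\beta/d}+N^2/n^2)$.

Let $\mu$ minimize $\|\phi_\mu-\hat\phi\|_4$ over a finite $n^{-1}$-net of $\Fc_\beta$ in the supremum norm. Since $|\phi_\mu-\phi_f|\asymp|\mu-f|$, the triangle inequality gives the claim.
\end{proof}

\begin{lemma}[Median boxes]\label{lem:boxes}
The boxes of Appendix~\ref{pf:main} satisfy $\operatorname{diam}A_I\le C|I|^{1/d}$, uniformly in $\mu\in\Fc_\beta$.
\end{lemma}
\begin{proof}
Each cut leaves both parts at least a fraction $a/(2R)$ of the side being cut. So the boxes at depth $j$ have diameter at most $Cq^j$ for some $q<1$. On such a box, $\sup\mu/\inf\mu\le1+Cq^{j(\beta\wedge1)}$. Each of its parts therefore receives at most a fraction $\frac12(1+Cq^{j(\beta\wedge1)})$ of the side. The product over $j$ of the factors in parentheses converges, and by depth $j$ each direction has been cut at least $\lfloor j/d\rfloor$ times.
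\end{proof}

\begin{lemma}[Interpolation]\label{lem:grad}
If $\beta>1$, $f,\mu\in\Fc_\beta$ and $N\ge1$, then
\[
 \|\nabla(f/\mu)\|_2\le C\big(N^{1/d}\|f-\mu\|_2+N^{(1-\beta)/d}\big).
\]
\end{lemma}
\begin{proof}
Divide $[0,1]^d$ into cubes of side $t\asymp N^{-1/d}$. On each cube, write $f-\mu=P+E$, where $P$ is a Taylor polynomial of degree $p$, $|E|\le Ct^\beta$ and $|\nabla E|\le Ct^{\beta-1}$. By scaling and equivalence of norms, $\|\nabla P\|_2\le Ct^{-1}\|P\|_2$ on each cube. Summing over the cubes gives $\|\nabla(f-\mu)\|_2\le C(t^{-1}\|f-\mu\|_2+t^{\beta-1})$. Finally, $\nabla(f/\mu)=\nabla(f-\mu)/\mu-(f-\mu)\nabla\mu/\mu^2$, where $\mu\ge a$ and $|\nabla\mu|\le C$.
\end{proof}

\end{document}
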